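\documentclass[onecolumn,aps,prb]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Long-range correlated random field and random anisotropy $O(N)$ models beyond one loop}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The scaling exponents of $O(N)$ spins in random fields or random anisotropies with correlations $1/x^{d-\sigma}$ are known near the lower critical dimension $4+\sigma$ to first order in $\varepsilon=d-4$ and $\sigma$. We compute $\eta$ and $\bar\eta$ to second order at all long-range fixed points, including those with a cusp. At the cuspless fixed points we obtain $\eta$, $\bar\eta$ and $\nu$ to third order. We also remove the restriction to small $\sigma$: for every $d>4$ we find the exponents to second order in $d-4-\sigma$, with coefficients that are rational functions of $d$ and $N$. The new terms change the phase diagram. In the random field model, quasi-long-range order extends to $N<3+2\sigma/(4+\sigma)$ instead of $N<3$, and so occurs for Heisenberg spins. Near this threshold we find the transition at which the quasi-ordered phase melts and the lowest dimension in which it exists.
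\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Weak random fields (RF) and isotropically distributed random anisotropies (RA) destroy ferromagnetic order of the $O(N)$ model with $N\ge2$ below four dimensions.\cite{imry75} Perturbation theory predicts that the disordered model behaves as the pure one in two dimensions less.\cite{parisi79} This dimensional reduction (DR) can fail because infinitely many couplings are marginal in $d=4$, so that a functional renormalization group (FRG) is required.\cite{fisher85} Its fixed points (FPs) describe the ferromagnetic transition for large $N$ and quasi-long-range order (QLRO) for small $N$, and they violate DR when the disorder correlator has a cusp.\cite{feldman,baczyk14} For short-range (SR) disorder the FRG has been carried to two loops.\cite{doussal06,tarjus06} That order is needed to understand the value of $N$ at which the one-loop exponents diverge.

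Less is known when the disorder has long-range (LR) correlations $1/x^{d-\sigma}$, such as those produced by extended or fractal defects.\cite{weinrib83} The LR RF model was first studied near its upper critical dimension,\cite{kardar83} near its lower critical dimension $4+\sigma$ with a finite set of couplings,\cite{chang84} and by scaling arguments and the $1/N$ expansion.\cite{bray86} Fedorenko and K\"uhnel\cite{fk07} derived the one-loop FRG for both models in a double expansion in $\varepsilon=d-4$ and $\sigma$. With $\delta=\varepsilon-\sigma$, they found
\begin{equation}\label{oneloop}
\eta_{\rm RF}=\frac{\delta}{N-3},\qquad \eta_{\rm RA}=-\frac{\delta}{4},
\end{equation}
together with LR QLRO phases, which in the RF case require $N<3$. Sakamoto\cite{sakamoto19} refined the stability analysis of the cuspless RF FP, also at one loop. Second-order exponents are available for one-component elastic manifolds, where Fedorenko\cite{fedorenko08} showed that LR disorder renormalizes the elasticity and that this renormalization determines the roughness. We use the same idea. For $N>2$, however, the curvature of the sphere also renormalizes the stiffness, and to our knowledge Eq.~(\ref{oneloop}) has not been improved at general $N$. It leaves the Heisenberg RF model, $N=3$, undecided.

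Here we go beyond Eq.~(\ref{oneloop}) in three ways. We obtain the second-order terms of $\eta$ and $\bar\eta$ at every LR FP [Eqs.~(\ref{rf2}) and (\ref{ra2})]. We obtain the two-loop exponents with their full dependence on $\sigma$ [Eqs.~(\ref{a1})--(\ref{lam1})]. At the cuspless FPs we reach third order for all three exponents [Eqs.~(\ref{trace}), (\ref{det}), (\ref{rf3}) and (\ref{ra3})]. These are results of the perturbative renormalization group. As in Refs.~\onlinecite{doussal06} and \onlinecite{tarjus06}, we take the zero-temperature theory to be renormalizable.

Section~\ref{sec-model} reduces the problem to one relation between two anomalous dimensions. We compute this relation near four dimensions in Sec.~\ref{sec-four}, at finite $\sigma$ in Sec.~\ref{sec-fixed}, and to third order in Sec.~\ref{sec-third}. Sections~\ref{sec-rf} and \ref{sec-ra} give the exponents and phases of the RF and RA models, and Sec.~\ref{sec-final} concludes.

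\section{Model and scaling relations}
\label{sec-model}

We consider unit spins with the Hamiltonian $\mathcal H=\int_x[\frac12(\nabla\vec s\,)^2+V(x,\vec s\,)]$ at $T=0$. The potential is Gaussian, with zero mean and covariance
\begin{equation}
\overline{V(x,\vec s\,)V(x',\vec s\,')}=R_1(z)\,\delta^d(x-x')+R_2(z)\,g(x-x'),\qquad z=\vec s\cdot\vec s\,',\quad g(q)=q^{-\sigma}.
\end{equation}
The angular factor $K_d=2/[(4\pi)^{d/2}\Gamma(d/2)]$ is absorbed in $R_i$. We write $\Delta_i=R_i'(1)$, $\Delta=\Delta_1+\Delta_2$ and
\begin{equation}
m=N-2,\qquad c_j=j(j+m).
\end{equation}
Here $-c_j$ is the eigenvalue of the Laplacian on spherical harmonics of rank $j$.

At the stable LR FPs, $R_2$ contains only the lowest allowed harmonic,\cite{fk07} whose rank is $L=1$ for RF and $L=2$ for RA. Thus $R_2=\Delta_2P(z)$, with $P=z$ or $P=(z^2-1/N)/2$. We treat both cases at once using
\begin{equation}
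\omega=c_L-m=\begin{cases}1,&\text{RF},\\ N+2,&\text{RA}.\end{cases}
\end{equation}
The equation $(1-z^2)P''-(m+1)zP'+c_LP=0$ with $P'(1)=1$ gives
\begin{equation}\label{P23}
P_2\equiv P''(1)=\frac{\omega-1}{m+3},\qquad P_3\equiv P'''(1)=\frac{\omega-m-4}{m+5}\,P_2 .
\end{equation}

Introduce an infrared cutoff at the length $e^\ell$. Let $J$ be the spin stiffness and $M_j$ the average of the normalized zonal harmonic of rank $j$, so that $M_1$ is the magnetization. We define
\begin{equation}
\psi=-\partial_\ell\ln J,\qquad x_j=-\partial_\ell\ln M_j,\qquad D=2x_L/c_L .
\end{equation}
At a FP the temperature exponent is $\theta=d-2-\psi$. The connected and disconnected correlations of the rank-$j$ harmonic scale as $q^{-2+\eta_j}$ and $q^{-4+\bar\eta_j}$, with
\begin{equation}\label{etas}
\eta_j=2x_j-\psi,\qquad \bar\eta_j=2x_j-\varepsilon,
\end{equation}
and $\eta\equiv\eta_1$, $\bar\eta\equiv\bar\eta_1$. We shall find $x_j=c_jD/2$ to all the orders considered.

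Counterterms are local, so the nonlocal vertex is renormalized only through $J$ and $M_L$. Its dimensionless amplitude obeys
\begin{equation}\label{flow}
\partial_\ell\ln\Delta_2=-\delta+2\psi-c_LD ,
\end{equation}
and every LR FP satisfies
\begin{equation}\label{FP}
\delta=2\psi-(m+\omega)D .
\end{equation}
By Eq.~(\ref{etas}) this is the identity $2\eta_L-\bar\eta_L=\sigma$, which Bray\cite{bray86} obtained for RF from scaling. It remains to express $\psi$ through $D$.

Near $d=4$ we use the variables $R=R_1+R_2$ and $W=\sigma\Delta_2$, in which the spectrum of the disorder is
\begin{equation}\label{spectrum}
R(z)+WP(z)\,\frac{q^{-\sigma}-1}{\sigma}.
\end{equation}
The last factor has a finite limit as $\sigma\to0$. The renormalized integrals converge, so the RG functions written in terms of $R$ and $W$ are regular at $\varepsilon=\sigma=0$. A similar choice of variables is familiar from other models with competing SR and LR terms.\cite{honkonen89} In the double expansion $\varepsilon$, $\sigma$ and $R$ are of first order, while $W$ is of second order.

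\section{Two-loop renormalization near four dimensions}
\label{sec-four}

A cusp produces anomalous two-loop terms in both $\psi$ and $D$, and their evaluation is delicate.\cite{doussal06,tarjus06} We now show that they drop out of the relation between $\psi$ and $D$.

We apply a weak field $H$ along $(\cos k\cdot x,\sin k\cdot x,0,\dots,0)$ and define $J$ by the change $Jk^2/2$ of the energy density. The field is the infrared cutoff, and $\partial_\ell=-2H\partial_H$. Write
\begin{equation}\label{coord}
\vec s=\big(\sqrt{1-\rho^2}\cos\vartheta,\ \sqrt{1-\rho^2}\sin\vartheta,\ \vec\rho\,\big),\qquad \vartheta=k\cdot x+\varphi,
\end{equation}
where $\vec\rho$ has $m$ components. Up to a total derivative, the twist adds to the exchange energy density the terms
\begin{equation}\label{twist}
\tfrac12k^2(1-\rho^2)-\rho^2\,k\cdot\nabla\varphi .
\end{equation}
It also rotates the disorder at $x$ by the angle $k\cdot x$, which leaves the distribution of uncorrelated disorder unchanged. Therefore
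\begin{equation}\label{Jexact}
J=1-\overline{\rho^2}-Q+J_W .
\end{equation}
Here $Q$ is the uniform susceptibility of the operator $\rho^2\partial_1\varphi$, and $J_W$ collects the terms due to the rotation of the disorder, which vanish for $W=0$. All averages are taken at $k=0$. If $\vec\pi$ denotes the $m+1$ spin components transverse to the field, symmetry gives $\overline{\rho^2}=m\overline{\pi^2}/(m+1)$.

First set $W=0$. At $T=0$ a replica diagram made of two disorder vertices has four lines if it contributes to an average, and five if it contributes to a susceptibility. Each exchange vertex adds one line and uses at least four line ends. In $\overline{\pi^4}$ the operator takes four of the eight line ends, and in $Q$ the operators take six of the ten. Each disorder vertex is then left with exactly two legs, and no exchange vertex is possible. To order $R^2$ both quantities therefore follow from Wick's theorem, with the response $G(q)=1/(q^2+H)$ and the correlator $C(q)=\Delta G(q)^2$. The cusp enters only $\overline{\pi^2}$.

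Put $C_0=C(x=0)$, so that $\overline{\pi^4}=(N^2-1)C_0^2$. Expanding the harmonics in $\pi^2$ and using Eq.~(\ref{Jexact}), we find to order $R^2$
\begin{align}
\ln M_j&=-c_j\bigg[\frac{\overline{\pi^2}}{2(m+1)}+\frac{N}{4}C_0^2\bigg],\label{Mj}\\
\ln J-\frac{2m}{m+1}\ln M_1&=mC_0^2-Q+J_W .\label{comb}
\end{align}
Equation~(\ref{Mj}) gives $x_j=c_jD/2$, and $\overline{\pi^2}$ has cancelled from Eq.~(\ref{comb}). Wick's theorem yields
\begin{equation}
Q=-\frac{2m}{d}\int_x\big[C^2\nabla^2G+2CG\nabla^2C\big]
=\frac{2m}{d}\Big[C_0^2+2\Delta\int_xCG^2-3H\int_xC^2G\Big].
\end{equation}
The last integral is finite in $d=4$. The other is the standard two-loop integral,\cite{ldwc04} $2\Delta\int_xCG^2=C_0^2[1-\varepsilon/2+O(\varepsilon^2)]$, and $C_0\simeq-\Delta H^{\varepsilon/2}/\varepsilon$. Hence $mC_0^2-Q=m\Delta^2H^\varepsilon/(2\varepsilon)$ up to finite terms. Its derivative $\partial_\ell$ is $-mD^2$ to this order.

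Since $W$ is of second order, it is needed only in one-loop diagrams. Its contribution to $\overline{\pi^2}$ cancels from Eq.~(\ref{comb}), which leaves $J_W$. The trace of the force correlator between two directions at a relative angle $\vartheta$ is $-\partial_\vartheta^2P(\cos\vartheta)+mP'(\cos\vartheta)=m+1-\omega\vartheta^2/2+\dots$. Inserting it in the energy at second order in $V$ gives
\begin{equation}
J_W=\frac{\omega\Delta_2}{2d}\int_xx^2g(x)G(x)=\frac{\omega W(d-2-\sigma)}{2d}\int_q\frac{q^{-2-\sigma}}{q^2+H},
\end{equation}
so that $\partial_\ell J_W=\omega W/4$. To second order, with or without a cusp, we thus have
\begin{equation}\label{psi2}
\psi=mD+mD^2-\frac{\omega W}{4},
\end{equation}
and Eq.~(\ref{FP}) becomes
\begin{equation}\label{FP2}
\delta=(m-\omega)D+2mD^2-\frac{\omega}{2}\,\sigma\Delta_2^* .
\end{equation}
Only the one-loop FP value of $\Delta_2^*$ is needed here.

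For $N=2$, Eq.~(\ref{psi2}) reduces to Eq.~(30) of Ref.~\onlinecite{fedorenko08}. For $W=0$ it can be compared with Ref.~\onlinecite{doussal06}, where the anomalous part of $\psi$ is left as a parameter $\gamma_a$ and two direction-dependent values are quoted. Equation~(\ref{psi2}) corresponds to their average over the $N-1$ transverse directions.

\section{Two-loop renormalization at finite $\sigma$}
\label{sec-fixed}

We now fix $d>4$ and expand in $\delta$ alone. The SR disorder has the finite eigenvalue $-\varepsilon$ and can be set to zero, so that ordinary perturbation theory applies. In place of the field $H$, we cut off the disorder by keeping only its modes with $\Lambda<q<\Lambda_0$, as is done for diffusion in random media.\cite{dean94} This preserves the $O(N)$ symmetry and leaves the propagators massless. With $\ell=\ln(\Lambda_0/\Lambda)$ and $u_0(\ell)=\Delta_2\Lambda^\delta$, the running coupling $u=u_0M_L^2/J^2$ obeys Eq.~(\ref{flow}). We write this as $\partial_\ell\ln u=-\delta+b_1u+\dots$.

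For $O=J$ or $M_j$, the expansion of the ground state has the form
\begin{equation}
\ln O=f_1\int_0^\ell dl\,u_0(l)+\Delta_2^2\int_{p,q}g(p)g(q)f(p,q)+\dots,
\end{equation}
where $f$ is homogeneous of degree $-8$. Let $F(t)$ be the angular average of $p^4q^4f$ at $|p|/|q|=t$. Then
\begin{equation}
\partial_\ell\ln O=f_1u+u^2\int_1^{e^\ell}\frac{dt}{t}\,t^\delta\,\big[F(t)+F(1/t)-f_1b_1\big]+O(u^3).
\end{equation}
Renormalizability means that the bracket decays at large $t$. For $\ell\to\infty$ and $\delta\to0$ the integral equals the constant term, at $y=0$, of the Laurent series of $[f]_y=\int_0^\infty dt\,t^{2y-1}F(t)$, where the parts $t<1$ and $t>1$ are continued separately in $y$. We denote this constant by $[f]$, so that
\begin{equation}\label{rule}
\partial_\ell\ln O=f_1u+[f]\,u^2+O(\delta u^2,u^3).
\end{equation}

Put $r=p+q$ and $h=d/2$. For $a+b+c=4$, the massless one-loop integral gives
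\begin{equation}\label{master}
\big[p^{-2a}q^{-2b}r^{-2c}\big]_y=\frac{\Gamma(h)\Gamma(h-c)\Gamma(2-a+y)\Gamma(2-b-y)}{2\Gamma(c)\Gamma(h-2+a-y)\Gamma(h-2+b+y)} .
\end{equation}
Terms polynomial in $r^2$, including all products of one-loop diagrams, have $[f]=0$. We therefore need only the diagrams with a propagator of momentum $r$. They reduce to four numbers,
\begin{align}
T_1&=[p^{-2}q^{-4}r^{-2}]=\frac1{d-2},&
T_2&=[q^{-6}r^{-2}]=-\frac1d\Big(1+\frac{\varepsilon}{d-2}+\frac\varepsilon d\Big),\nonumber\\
T_3&=[p^{-2}q^{-2}r^{-4}]=\frac1\varepsilon+\frac12,&
T_4&=[q^{-4}r^{-4}]=\frac1\varepsilon+\frac1{d-2}-\frac12 .\label{T}
\end{align}
The poles that accompany $T_1$ and $T_2$ are $-1/(2y)$ and $\varepsilon/(2dy)$. Derivatives can be moved by partial integration onto the weight $|p|^{2y-\varepsilon}|q|^{-2y-\varepsilon}$. This gives
\begin{align}
X_1&=\Big[\partial_p^2\frac1{q^4r^2}\Big]=-2\varepsilon T_4,&
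Y_1&=\Big[\partial_{p_i}\frac{r_i}{p^2q^4r^2}\Big]=1,\nonumber\\
X_2&=\Big[\partial_q^2\frac1{q^4r^2}\Big]=-2\varepsilon T_2+\frac{\varepsilon(\varepsilon-2)}d,&
Y_2&=\Big[\partial_{q_i}\frac{p_i}{p^4q^2r^2}\Big]=-\varepsilon T_1,\label{XY}\\
X_3&=\Big[\partial_p\cdot\partial_q\frac1{p^2q^2r^2}\Big]=-\varepsilon^2T_1,&
Y_3&=\Big[\partial_{p_i}\frac{p_i}{p^2q^4r^2}\Big]=1+\varepsilon T_1 .\nonumber
\end{align}

We begin with $M_j$. Let $V_i$ and $V_{ij}$ be the derivatives of $V$ with respect to $\vec\pi$ at $\vec\pi=0$. In units of $\Delta_2g$, their covariances are $\overline{V_iV_j}=\delta_{ij}$, $\overline{V_iV_{jk}}=0$ and
\begin{equation}\label{hess}
\overline{V_{ij}V_{kl}}=(1+P_2)\delta_{ij}\delta_{kl}+P_2(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}).
\end{equation}
In particular, $\overline{V_{ij}V_{jl}}=\omega\delta_{il}$. The relevant part of the ground state is $\pi_i=-GV_i+GV_{ij}GV_j-GV_{ij}GV_{jl}GV_l$. It contributes the kernel $(m+1)\omega(q^{-4}r^{-4}+2q^{-6}r^{-2})$ to $\overline{\pi^2}$, while $\overline{\pi^4}$ factorizes. Hence $x_j=c_jD/2$ with
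\begin{equation}\label{Du}
D=u+\omega Su^2,\qquad S=T_4+2T_2 .
\end{equation}

For the stiffness we use the coordinates (\ref{coord}) and expand $V=v+v_\alpha\rho_\alpha+\frac12v_{\alpha\beta}\rho_\alpha\rho_\beta+\dots$. The coefficients depend on $x$ and $\vartheta$, and we decompose them into modes $e^{ip\cdot x+i\mu\vartheta}$. Let $U_\mu$, $A_\mu$ and $B_\mu$ be the Fourier coefficients of $P$, $P'$ and $P''$ at $z=\cos\vartheta$. The modes of $v$, of $v_\alpha$ and of the traceless part of $v_{\alpha\beta}$ are independent, with covariances
\begin{equation}
U_\mu,\qquad A_\mu\delta_{\alpha\alpha'},\qquad
B_\mu\Big(\delta_{\alpha\alpha'}\delta_{\beta\beta'}+\delta_{\alpha\beta'}\delta_{\beta\alpha'}-\frac2m\delta_{\alpha\beta}\delta_{\alpha'\beta'}\Big).
\end{equation}
The Laplace equation on the sphere fixes the trace part of $v_{\alpha\beta}$ to be $-\gamma_\mu v\,\delta_{\alpha\beta}$, with $\gamma_\mu=(c_L-\mu^2)/m$. Expansion of $P(\vec s\cdot\vec s\,')$ in $\rho$ and $\rho'$ shows that $\gamma_\mu U_\mu$ and $m\gamma_\mu^2U_\mu$ are the Fourier coefficients of $zP'$ and of $m(zP'+z^2P'')+2P''$.

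In the twisted state a mode carries the momentum $\tilde p=p+\mu k$. By Eq.~(\ref{twist}), the propagators of $\varphi$ and $\rho$ are $G_p=1/\tilde p^2$ and $\hat G_p=1/(\tilde p^2-k^2)$. The first-order solution is $\varphi=-G\partial_\vartheta v$, $\rho_\alpha=-\hat Gv_\alpha$. Its energy has the kernel $-\frac12\sum_\mu(\mu^2U_\mu G_p+mA_\mu\hat G_p)$, whose term of order $k^2$ is $-\frac12(m-\omega\varepsilon/d)k^2/p^4$.

At fourth order in $V$, the only terms with a propagator of momentum $r$ are $-\frac12(j_\varphi Gj_\varphi+j_\alpha\hat Gj_\alpha)$. The sources
\begin{equation}
j_\varphi=\varphi\,\partial_\vartheta^2v+\rho_\alpha\partial_\vartheta v_\alpha+k\cdot\nabla\rho^2,\qquad
j_\alpha=\varphi\,\partial_\vartheta v_\alpha+v_{\alpha\beta}\rho_\beta-2\rho_\alpha\,k\cdot\nabla\varphi
\end{equation}
are evaluated on the first-order solution and have zero mean. With $\tilde q=q+\kappa k$ and $\tilde r=\tilde p+\tilde q$, the disorder average gives the kernel
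\begin{align}
\mathcal E=-\sum_{\mu,\kappa}\Big\{&\frac14U_\mu U_\kappa\,\mu^2\kappa^2(\mu G_q+\kappa G_p)^2G_r
+\frac m4A_\mu A_\kappa\big(\mu\hat G_q+\kappa\hat G_p-2k\cdot\tilde r\,\hat G_p\hat G_q\big)^2G_r\nonumber\\
&+\frac m2U_\mu A_\kappa\big(\mu\kappa G_p+\gamma_\mu\hat G_q+2\mu\,k\cdot\tilde p\,G_p\hat G_q\big)^2\hat G_r
+\frac{(m+2)(m-1)}2B_\mu A_\kappa\hat G_q^2\hat G_r\Big\}.\label{E4}
\end{align}

The sums over $\mu$ are derivatives at $\vartheta=0$. Besides $\sum\mu^2U_\mu=\sum A_\mu=1$, we have
\begin{gather}
\sum\mu^4U_\mu=1+3P_2,\qquad \sum\mu^6U_\mu=1+15P_2+15P_3,\qquad \sum\mu^2\gamma_\mu U_\mu=1+P_2,\nonumber\\
\sum\mu^2A_\mu=\sum B_\mu=P_2,\qquad \sum\mu^4A_\mu=P_2+3P_3,\qquad \sum\mu^2B_\mu=P_3,\\
\sum m\gamma_\mu^2U_\mu=m+(m+2)P_2,\qquad \sum m\mu^2\gamma_\mu^2U_\mu=m(1+3P_2)+(m+2)P_3 .\nonumber
\end{gather}
The two combinations that multiply $q^{-4}r^{-2}$ in Eq.~(\ref{E4}) are $\Omega_\mu=\mu^4U_\mu+m\mu^2A_\mu$ and $\hat\Omega_\mu=m\mu^2A_\mu+m\gamma_\mu^2U_\mu+(m+2)(m-1)B_\mu$. By Eq.~(\ref{P23}) their sums are $\omega$ and $m\omega$, and
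\begin{equation}
\tau\equiv\sum\mu^2(\Omega_\mu+\hat\Omega_\mu)=\omega^2-m\omega+2m .
\end{equation}
The terms $p^{-2}q^{-2}r^{-2}$ are odd in $\mu$ and in $\kappa$. They enter through
\begin{equation}
\chi=(1+3P_2)^2+mP_2^2+2mP_2(1+P_2)=\begin{cases}1,&\text{RF},\\ 5N+6,&\text{RA}.\end{cases}
\end{equation}

We expand Eq.~(\ref{E4}) to order $k^2$ and average over the direction of $k$. The shift of the momenta is generated by $k\cdot(\mu\partial_p+\kappa\partial_q)$. There are four contributions to the coefficient of $k^2$ in $[\mathcal E]$:
\begin{subequations}\label{four}
\begin{align}
\text{two shifts:}&\quad-(\tau X_1+\omega^2X_2+2\chi X_3)/(4d),\\
\text{one shift and one cubic vertex:}&\quad(2m/d)\big[P_2(Y_1-Y_2)-(1+P_2)Y_3\big]=-2mY_3/d,\\
\text{two cubic vertices:}&\quad-2mT_1/d,\\
\text{the term $k^2$ in $\hat G$:}&\quad-m\omega S/2 .
\end{align}
\end{subequations}
By Eq.~(\ref{rule}), the coefficient of $u^2$ in $\psi$ is $-2$ times their sum. We eliminate $u$ by means of Eq.~(\ref{Du}) and insert Eqs.~(\ref{T}) and (\ref{XY}). The result is $\psi=a_1D+a_2D^2+O(D^3)$, with
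\begin{align}
a_1&=m-\frac{\omega\varepsilon}{d},\label{a1}\\
a_2&=m-m\omega\,\frac{d^2-10d+20}{2d(d-2)}+\omega^2\varepsilon\,\frac{d^3-14d^2+36d-16}{2d^3(d-2)}-\frac{\chi\,\varepsilon^2}{d(d-2)} .\label{a2}
\end{align}
The FP and its eigenvalue $\lambda_1=u\,\partial_u(2\psi-c_LD)$ are given, up to third-order terms, by
\begin{align}
\delta&=b_1D+2a_2D^2,\qquad b_1=m-\omega-2\omega\varepsilon/d,\label{FPd}\\
\lambda_1&=\delta+(2a_2+b_1\omega S)D^2 .\label{lam1}
\end{align}
Higher LR harmonics have the negative eigenvalues $-(c_j-c_L)D$. The FP is therefore critical, with $\nu=1/\lambda_1$, if $\lambda_1>0$, and attractive if $\lambda_1<0$.

This calculation can be checked against Sec.~\ref{sec-four}, which uses a different cutoff and different integrals. Without a cusp, the one-loop flow\cite{fk07} $\partial_\ell\Delta=-\varepsilon\Delta+W+m\Delta^2$ gives $W^*=\varepsilon D-mD^2$. Equation~(\ref{psi2}) then predicts $a_1\simeq m-\omega\varepsilon/4$ and $a_2=m+m\omega/4$ at $d=4$. Both agree with Eqs.~(\ref{a1}) and (\ref{a2}).

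In the next section we also need the eigenvalue $\lambda_2$ associated with $\Delta_1$. Add a weak uncorrelated random field of variance $\Delta_1$, and consider the torque $\partial E/\partial\vartheta$, where $E$ is the energy of the sample and $\vartheta$ is now the angle of the mean magnetization. Let $Z\Delta_1$ be the part of its variance per unit volume that is linear in $\Delta_1$. Then $\lambda_2=-\varepsilon+2\psi+\partial_\ell\ln Z$. There are two contributions to $Z$.

The energy of first order in the added field gives $\overline{(\partial\vec s/\partial\vartheta)^2}$. This is the stiffness for a twist along an extra spatial direction on which the disorder does not depend. We can therefore use Eq.~(\ref{E4}) again, with $\tilde p^2=p^2+\mu^2k^2$ and $k\cdot\tilde p=\mu k^2$. The one-loop coefficient is $f_1=\omega-m$. The four terms (\ref{four}) become
\begin{equation}
\tfrac12(\omega^2S+\tau T_4)+\chi T_3,\qquad -2mT_1,\qquad 0,\qquad -\tfrac12m\omega S .
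\end{equation}

The energy of second order in the added field contains $-\frac12\Delta_1{\rm Tr}(GV_{ij}GV_{ji}G)$, which is correlated with the energy $-\frac12V_iGV_i$. Its other terms of the same order are scaleless tadpoles. For $4<d<6$ the loop in the trace equals $T_3'|p|^{d-6}$, where
\begin{equation}
T_3'=\frac{\Gamma(h)\Gamma(h-1)\Gamma(h-2)\Gamma(3-h)}{2\Gamma(d-3)}=T_3+O(\varepsilon^2).
\end{equation}
Equation~(\ref{hess}) gives $\sum_{ijl}[\overline{V_i(\vartheta)V_{jl}(0)}]^2\simeq(\chi+m)\vartheta^2$. The cross term thus adds $-2(\chi+m)T_3'u^2$ to $\partial_\ell\ln Z$. Altogether,
\begin{equation}\label{lam2}
\lambda_2=-\varepsilon+2\psi+(\omega-m)D+\big[\tau T_4+2\chi T_3-4mT_1-2(\chi+m)T_3'\big]D^2 .
\end{equation}

\section{Third order at the cuspless fixed points}
\label{sec-third}

In the absence of a cusp, the flow of $\Delta$ and $W$ closes to all orders. To see this, fix the LR potential and generate the zero-temperature expansion by a Parisi-Sourlas superfield $\vec\Phi$ of unit length.\cite{parisi79} The SR average produces $R_1(\vec\Phi\cdot\vec\Phi')$, where $\vec\Phi$ and $\vec\Phi'$ differ only in their two Grassmann coordinates. Now $1-\vec\Phi\cdot\vec\Phi'=(\vec\Phi-\vec\Phi')^2/2$, and the square of this quantity vanishes. Hence only $\Delta_1$ enters. As in the SR model,\cite{tarjus06,tarjus24} we take nonanalyticities weaker than a cusp to leave this conclusion unchanged.

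The FP equations can be solved for $W$ and $\delta$, in which they are linear to leading order. By the regularity noted after Eq.~(\ref{spectrum}), $W$, $\delta$ and $\psi$ are then double power series in $D$ and $\varepsilon$ along the LR branch. So are the trace and the determinant of the $2\times2$ stability matrix. Section~\ref{sec-fixed} gives the low powers of $D$ in these series. The missing third-order coefficients are fixed at the point $W=0$, where the branch crosses the DR FP. We use the latter only as a solution of the two flow equations, so its stability in function space does not matter.

At the DR FP, $\psi=\varepsilon$ and $(N-1)D=\varepsilon+\eta$. The exponents are those of the pure model in $2+\varepsilon$ dimensions,\cite{hikami78}
\begin{equation}
\eta=\frac\varepsilon m-\frac{m+1}{m^2}\varepsilon^2+\frac{(m+1)(m+2)}{2m^3}\varepsilon^3,\qquad
\frac1{\nu_{\rm DR}}=\varepsilon+\frac{\varepsilon^2}m+\frac{\varepsilon^3}{2m}.
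\end{equation}
In terms of $D$ they read
\begin{equation}\label{DR}
\varepsilon=e(D)\equiv m\big[D+D^2+(1-m/2)D^3\big],\qquad 1/\nu_{\rm DR}=m(D+2D^2+3D^3).
\end{equation}
In the pure model $x_j$ is proportional to $c_j$ through three loops.\cite{caracciolo94} By Eq.~(\ref{Du}), $x_j-c_jD/2$ starts at order $D^3$, and the coefficient must then vanish at $\varepsilon=0$. Thus $x_j=c_jD/2$ holds through third order.

Let $a_3$ be the coefficient of $D^3$ in $\psi$ at $\varepsilon=0$. The condition $\psi=\varepsilon$ on the line $\varepsilon=e(D)$ is satisfied identically at orders $D$ and $D^2$. At order $D^3$ it gives $a_3=m(1-m/2+\omega/4+\omega^2/8)$. The FP equation to third order is therefore
\begin{equation}\label{FP3}
\delta=\Big(m-\omega-\frac{\omega\varepsilon}2+\frac{\omega\varepsilon^2}8\Big)D
+\Big[2m+\frac{m\omega}2-\frac{\omega(m+2\omega)\varepsilon}8\Big]D^2
+m\Big(2-m+\frac\omega2+\frac{\omega^2}4\Big)D^3 .
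\end{equation}
The coefficients of all our series are polynomials in $N$, so the case $m=0$ follows by continuity.

Next we add Eqs.~(\ref{lam1}) and (\ref{lam2}). Their poles in $\varepsilon$ cancel, as regularity requires, and
\begin{equation}
\lambda_1+\lambda_2=-\varepsilon+\Big(2m-\omega\varepsilon+\frac{\omega\varepsilon^2}4\Big)D
+\Big[3m+m\omega+\frac{4m-5m\omega-\omega^2}8\,\varepsilon\Big]D^2+t_3D^3 .
\end{equation}
On the line $\varepsilon=e(D)$ one eigenvalue vanishes and the other is $1/\nu_{\rm DR}$. This condition is again satisfied identically at orders $D$ and $D^2$, and it determines $t_3$. With $w=D[\varepsilon-e(D)]$ we obtain
\begin{equation}\label{trace}
\lambda_1+\lambda_2=-\varepsilon+2mD+3mD^2+m\Big(4-\frac m2\Big)D^3
-w\Big[\omega-\frac{\omega\varepsilon}4+\frac{\omega^2+3m\omega-4m}8D\Big].
\end{equation}

Differentiation of the FP equations along the branch shows that the determinant contains the factors $W$ and $\delta'=(\partial\delta/\partial D)_\varepsilon$. Since $W$ vanishes for $D=0$ and for $\varepsilon=e(D)$, we can write $\lambda_1\lambda_2=-w\delta'K$ with a power series $K$. Equations~(\ref{lam1}) and (\ref{lam2}) give
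\begin{equation}
K=1+\omega\Big(S-\frac1\varepsilon+\frac2d\Big)D+O(D^2),\qquad S-\frac1\varepsilon+\frac2d=-\frac{5\varepsilon}8+O(\varepsilon^2).
\end{equation}
Near the crossing, Eq.~(\ref{flow}) shows that $W$ has the eigenvalue $(D_{\rm DR}-D)\delta'$ at the DR FP. The two FPs exchange stability there, so the small eigenvalue of the LR FP is the opposite of this. On the line $\varepsilon=e(D)$ we thus have $K=1/[\nu_{\rm DR}De'(D)]=1+3mD^2/2$. These conditions fix $K$ to second order:
\begin{equation}\label{det}
\lambda_1\lambda_2=-w\,\delta'\Big(1+\frac{3m}2D^2-\frac{5\omega}8w\Big).
\end{equation}
Equations~(\ref{FP3}), (\ref{trace}) and (\ref{det}) give both eigenvalues to third order. At a critical point the positive one is $1/\nu$. For RF its leading term is $mD-\varepsilon/2+(\varepsilon^2/4-\varepsilon D+mD^2)^{1/2}$, as found in Refs.~\onlinecite{fk07} and \onlinecite{sakamoto19}.

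To locate the cuspless region we use the usual local criteria.\cite{baczyk14,sakamoto19} The one-loop equation for $B=R''(1)$,
\begin{equation}\label{B}
\partial_\ell B=-\varepsilon B+P_2W+\Delta^2+6\Delta B+(N+7)B^2,
\end{equation}
must have a real FP, and the eigenvalue $-\varepsilon+(N+4)(\Delta+3B)/2$ of a cuspy perturbation must be negative there.

\section{Long-range random field $O(N)$ model}
\label{sec-rf}

For RF we have $\omega=\chi=1$, $\eta=[(N-1)D-\delta]/2$ and $\bar\eta=2\eta-\sigma$. At any LR FP with $N\ne3$, Eq.~(\ref{FP2}) gives
\begin{equation}\label{rf2}
\eta=\frac{\delta}{N-3}-\frac{(N-1)(N-2)}{(N-3)^3}\,\delta^2+\frac{N-1}{4(N-3)}\,\sigma\Delta_2^* .
\end{equation}
Here $\Delta_2^*=\delta/(N-3)-\Delta_1^*$. The values of $\Delta_1^*$ at several cuspy FPs are listed in Ref.~\onlinecite{fk07}, and Table~\ref{tab} shows the resulting second-order coefficients.

\begin{table}[tbp]
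\caption{Coefficient $\eta^{(2)}$ in $\eta=\delta/(N-3)+\eta^{(2)}\delta^2$ at cuspy LR RF FPs, from Eq.~(\ref{rf2}). The one-loop input $\Delta_1^*/\delta$ is the quantity $-r_1^{*\prime\prime}(0)$ in Table~I of Ref.~\onlinecite{fk07}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccccccc}
$N$&4&4&4&4&5&5&5&6&6\\
$\varepsilon/\delta$&1.271&2&3&4&2&3&4&2&3\\
$\Delta_1^*/\delta$&1.0000&0.4657&0.3320&0.2668&0.1743&0.1132&0.0819&0.0941&0.0549\\
$\eta^{(2)}$&$-6.000$&$-5.599$&$-4.998$&$-4.350$&$-1.337$&$-1.113$&$-0.873$&$-0.641$&$-0.509$
\end{tabular}
\end{ruledtabular}
\end{table}

By Eq.~(\ref{B}), the cuspless FP requires $\varepsilon/D\ge6+2\sqrt{N+7}$. It is called the LR TT FP in Ref.~\onlinecite{fk07}, and its stability region is given in Ref.~\onlinecite{sakamoto19}. Inverting Eq.~(\ref{FP3}) with $\zeta=\delta/(N-3)$, we find there
\begin{align}
\eta=\zeta&+\frac{N-1}{4(N-3)}\,\zeta\big[\varepsilon-5(N-2)\zeta\big]\nonumber\\
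&+\frac{N-1}{16(N-3)^2}\,\zeta\big[(5-N)\varepsilon^2+(N^2-33N+60)\varepsilon\zeta+2(N-2)(4N^2+19N-43)\zeta^2\big].\label{rf3}
\end{align}

The poles at $N=3$ arise from the expansion in $\varepsilon$. At fixed $d>4$, Eq.~(\ref{FPd}) has $b_1=N-N_{\rm LR}$, where
\begin{equation}\label{NLR}
N_{\rm LR}=5-\frac8d .
\end{equation}
At the lower critical dimension this is $3+2\sigma/(4+\sigma)$. The exponents are
\begin{align}
\eta&=\frac{2(d-2)}{d}\,\frac{\delta}{N-N_{\rm LR}}-\frac{(N-1)a_2}{(N-N_{\rm LR})^3}\,\delta^2+O(\delta^3),\label{rfd}\\
\lambda_1&=\delta+\bigg[\frac{2a_2}{(N-N_{\rm LR})^2}+\frac{S}{N-N_{\rm LR}}\bigg]\delta^2+O(\delta^3),
\end{align}
with
\begin{equation}
a_2=(N-2)\frac{d^2+6d-20}{2d(d-2)}-\frac{(d-4)(d^3+6d^2-36d+16)}{2d^3(d-2)} .
\end{equation}
For $N>N_{\rm LR}$ the FP lies at $\delta>0$ and describes the ferromagnetic transition, with $\nu=1/\lambda_1$. For $N<N_{\rm LR}$ it lies at $\delta<0$ and is attractive. It then describes a QLRO phase whose spin correlations decay as $x^{-(N-1)D}$. Since $N_{\rm LR}>3$, the Heisenberg model has such a phase for every $d>4$ and sufficiently small negative $\delta$, with $\eta\simeq(d-2)|\delta|/(d-4)$. The cause is the second term of Eq.~(\ref{a1}). A twist reduces the energy that the spins gain from correlated fields, and this makes the system stiffer.

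When $N$ is close to $N_{\rm LR}$ at fixed $d$, both roots of Eq.~(\ref{FPd}) are small. At $N=N_{\rm LR}$ the coefficient
\begin{equation}
a_2=\frac{d^4+4d^3-24d^2+32}{d^3(d-2)}
\end{equation}
is positive for all $d>4$. For $N<N_{\rm LR}$ and $\delta<0$, the smaller root describes QLRO. The larger root is singly unstable and describes the transition to the disordered phase. It continues to $\delta>0$ as the ferromagnetic critical point. The two roots merge at the lower critical dimension of the QLRO phase,
\begin{equation}\label{dlc}
d^*_{\rm lc}\simeq4+\sigma-\frac{(N_{\rm LR}-N)^2}{8a_2}.
\end{equation}
Exactly at $N=N_{\rm LR}$, the transition has $\eta\simeq(2-4/d)\sqrt{\delta/(2a_2)}$ and $\nu\simeq1/(2\delta)$. This is the mechanism that Le Doussal and Wiese\cite{doussal06} and Tissier and Tarjus\cite{tarjus06} found for SR disorder. Here its coefficients are known in closed form.

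For $N=3$ and small $\sigma$, the one-loop equations have a line of FPs at $\delta=0$. Equation~(\ref{FP3}) selects from it the point with
\begin{equation}
\delta=-\tfrac12\sigma D+\tfrac52D^2 .
\end{equation}
Both local criteria for a cuspless FP hold for $D<\sigma/(6+2\sqrt{10})$. Throughout this range $\lambda_1+\lambda_2\simeq2D-\sigma$ is negative and $\lambda_1\lambda_2\simeq D(\sigma-D)(\sigma/2-5D)$ is positive. The QLRO phase thus extends at least over $0<-\delta<(4\sqrt{10}-101/8)\sigma^2\approx0.024\sigma^2$.

Two solvable limits provide independent checks. The first is the $1/N$ expansion.\cite{bray86} At $N=\infty$ the critical propagators are $G=q^{-2}$ and $C\propto q^{-d+\delta}$. Let $\Pi_1=G*C$ and $\Pi_2=C*C$ be their convolutions in momentum space, with amplitudes $\pi_1$ and $\pi_2$ in units of $K_d$. Eliminating the Lagrange multiplier of the constraint gives the self-energy
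\begin{equation}
\Sigma(k)=\frac1N\int_q\bigg[\frac{C(k+q)}{\Pi_1(q)}-\frac{G(k+q)\Pi_2(q)}{2\Pi_1(q)^2}\bigg],
\end{equation}
whose logarithmic term yields
\begin{equation}
N\eta=\frac{(d-\delta)(2-\delta)}{2d\,\pi_1}+\frac{\varepsilon\,\pi_2}{2d\,\pi_1^2}.
\end{equation}
Since $\pi_1=1/\delta+1/(d-2)+O(\delta)$ and $\pi_2=2/\delta+O(\delta)$, this equals
\begin{equation}
N\eta=\frac{2(d-2)}d\,\delta-\frac{d^2+6d-20}{2d(d-2)}\,\delta^2+O(\delta^3),
\end{equation}
which is the large-$N$ limit of Eq.~(\ref{rfd}) for every $d$. At $d=4$ one has $1/\pi_1=\delta(1-\delta/2)$, so that $N\eta=\delta-5\delta^2/4+\delta^3/2+\dots$. This confirms the large-$N$ limit of the last term in Eq.~(\ref{rf3}).

The second limit is $N=2$, where cuspless SR disorder is a Gaussian random force and can be summed exactly. To first order in $\varepsilon$, this force turns the LR covariance at the FP into $\mathcal A/x^4$ with small $\mathcal A$. The corrections to $\Delta$ and $J$ are then $K_4\int_x\mathcal A/x^4=\mathcal A\ell/4$ and $\frac18\int_xG(x)\mathcal A/x^2=\mathcal A\ell/16$. Hence $\psi=-\mathcal A/16$ and $\varepsilon D=\mathcal A/4+2\psi D$, which gives $\psi=-\varepsilon D/(4-2D)+O(\varepsilon^2)$. This agrees with Eqs.~(\ref{a1}) and (\ref{a2}) at $m=0$.

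\section{Long-range random anisotropy $O(N)$ model}
\label{sec-ra}

For RA we have $\omega=N+2$ and $\chi=5N+6$, and we now put $\zeta=(\sigma-\varepsilon)/4$. By Eqs.~(\ref{etas}) and (\ref{FP}), the exponents of the LR QLRO phase are
\begin{equation}\label{raexp}
\eta=2\zeta-D,\qquad\bar\eta=(N-1)D-\varepsilon,\qquad\eta_2=ND+2\zeta,\qquad\bar\eta_2=2ND-\varepsilon .
\end{equation}
The one-loop result\cite{fk07} is $D=\zeta$. Equation~(\ref{FP2}) gives the next order at any LR FP, including the cuspy ones with $d<4$:
\begin{equation}\label{ra2}
D=\zeta+\frac{N-2}2\,\zeta^2-\frac{N+2}8\,\sigma\Delta_2^* .
\end{equation}

The SR RA FP always has a cusp,\cite{tarjus06} but the LR FP need not. Set $P_2=1$, $\Delta=\zeta$ and $W=\varepsilon\zeta-m\zeta^2$ in Eq.~(\ref{B}). A covariance that is even in $z$ has $B\ge\Delta$, and the right-hand side of Eq.~(\ref{B}) equals $16\zeta^2$ at $B=\zeta$. It has roots $B>\zeta$ precisely when
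\begin{equation}\label{racusp}
\varepsilon/\zeta\ge2N+20+8\sqrt{N+7}.
\end{equation}
At the threshold $B/\zeta=1+4/\sqrt{N+7}$, and the cuspy eigenvalue is negative. The smaller root $B/\zeta$ decreases as $\varepsilon/\zeta$ grows, so this eigenvalue stays negative. In the region (\ref{racusp}), Eq.~(\ref{FP3}) gives
\begin{align}
D=\zeta&-\frac\zeta8\big[(N+2)\varepsilon-(N-2)(N+6)\zeta\big]
+\frac{\zeta}{64}\big[(N+2)(N+4)\varepsilon^2\nonumber\\
&-(N+2)(3N^2+18N-32)\varepsilon\zeta+2(N-2)(N^3+12N^2+16N-24)\zeta^2\big].\label{ra3}
\end{align}
For $N=2$ this is one quarter of the RF value of $D$, as it must be, because the two models then differ by a doubling of the angle.

At fixed $d>4$, the coefficient $b_1=-4-2(N+2)(d-4)/d$ is negative for all $N$. The LR QLRO phase therefore exists just below $d=4+\sigma$ for every $N\ge2$ and every $\sigma>0$. Its exponents are given by Eq.~(\ref{raexp}) with
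\begin{equation}
D=\frac{\delta}{b_1}-\frac{2a_2}{b_1^3}\,\delta^2+O(\delta^3),
\end{equation}
where $a_2$ is taken from Eq.~(\ref{a2}). To first order in $\delta$, $D=\zeta/[1+(N+2)\sigma/(8+2\sigma)]$. The value $D=\zeta$ is thus accurate only for $(N+2)\sigma\ll8$.

\section{Summary}
\label{sec-final}

We have extended the renormalization group for the LR RF and RA models beyond one loop by computing the response to a twist. Near four dimensions the cusp cancels from the relation between the stiffness and magnetization exponents, so that $\eta$ and $\bar\eta$ follow to second order from one-loop FP data. For $d>4$ we obtained the two-loop exponents with their full dependence on $\sigma$. Matching them to the DR FP gave $\eta$, $\bar\eta$ and $\nu$ to third order wherever the FP has no cusp. In the RF model the border between QLRO and a ferromagnetic critical point lies at $N=3+2\sigma/(4+\sigma)$, so that Heisenberg spins have a QLRO phase.

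We have not improved the exponent $\nu$ at the cuspy FPs, which requires the two-loop flow of the whole function $R_1$. The Heisenberg QLRO phase is established here only for $d>4$ and close to $d=4+\sigma$. Its fate at lower dimensions lies outside the range of these expansions.

\begin{thebibliography}{99}
\bibitem{imry75} Y. Imry and S.-K. Ma, Phys. Rev. Lett. \textbf{35}, 1399 (1975).
\bibitem{parisi79} G. Parisi and N. Sourlas, Phys. Rev. Lett. \textbf{43}, 744 (1979).
\bibitem{fisher85} D. S. Fisher, Phys. Rev. B \textbf{31}, 7233 (1985).
\bibitem{feldman} D. E. Feldman, Phys. Rev. B \textbf{61}, 382 (2000); Phys. Rev. Lett. \textbf{88}, 177202 (2002).
\bibitem{baczyk14} M. Baczyk, G. Tarjus, M. Tissier, and I. Balog, J. Stat. Mech. (2014) P06010; arXiv:1312.6375.
\bibitem{doussal06} P. Le Doussal and K. J. Wiese, Phys. Rev. Lett. \textbf{96}, 197202 (2006); arXiv:cond-mat/0510344.
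\bibitem{tarjus06} M. Tissier and G. Tarjus, Phys. Rev. B \textbf{74}, 214419 (2006).
\bibitem{weinrib83} A. Weinrib and B. I. Halperin, Phys. Rev. B \textbf{27}, 413 (1983).
\bibitem{kardar83} M. Kardar, B. McClain, and C. Taylor, Phys. Rev. B \textbf{27}, 5875 (1983).
\bibitem{chang84} M. C. Chang and E. Abrahams, Phys. Rev. B \textbf{29}, 201 (1984). We refer to these results as they are reported in Refs.~\onlinecite{fk07} and \onlinecite{sakamoto19}.
\bibitem{bray86} A. J. Bray, J. Phys. C \textbf{19}, 6225 (1986).
\bibitem{fk07} A. A. Fedorenko and F. K\"uhnel, Phys. Rev. B \textbf{75}, 174206 (2007); arXiv:cond-mat/0701256.
\bibitem{sakamoto19} Y. Sakamoto, arXiv:1902.10510 (2019).
\bibitem{fedorenko08} A. A. Fedorenko, Phys. Rev. B \textbf{77}, 094203 (2008); arXiv:0712.0801.
\bibitem{honkonen89} J. Honkonen and M. Yu. Nalimov, J. Phys. A \textbf{22}, 751 (1989).
\bibitem{ldwc04} P. Le Doussal, K. J. Wiese, and P. Chauve, Phys. Rev. E \textbf{69}, 026112 (2004).
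\bibitem{dean94} D. S. Dean, I. T. Drummond, and R. R. Horgan, J. Phys. A \textbf{27}, 5135 (1994).
\bibitem{tarjus24} G. Tarjus, M. Tissier, and I. Balog, arXiv:2411.11147 (2024).
\bibitem{hikami78} S. Hikami and E. Br\'ezin, J. Phys. A \textbf{11}, 1141 (1978).
\bibitem{caracciolo94} S. Caracciolo and A. Pelissetto, Nucl. Phys. B \textbf{420}, 141 (1994). See also Eqs.~(43)--(45) of S. Caracciolo, A. Montanari, and A. Pelissetto, arXiv:hep-lat/0103017.
\end{thebibliography}

\end{document}
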